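# Technical Efficiency in Stochastic Frontier Models with Endogeneity, without Distributional Assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Producer-level efficiency scores in stochastic frontier models are computed from a parametric law for the noise and the inefficiency term, and the two terms are usually taken to be independent. We show that, under the scaling property and a control function assumption, neither restriction is needed. First, the frontier, the scaling function and the joint law of inefficiency and observables are nonparametrically identified without an exclusion restriction between inputs and environmental variables. The two errors need only be conditionally uncorrelated, and with an exponential scaling function they may be arbitrarily dependent. Second, when the noise has light tails, the Battese–Coelli score is a nearly Lipschitz functional of the distribution of the data. Any specification that fits the data therefore gives approximately correct scores. Third, we construct an estimator of the scores with mean absolute error $n^{-s/(2s+D)+o(1)}$, where $s$ is the smoothness of an observed $D$-dimensional density, and we prove that this exponent is minimax optimal for $s\ge1/2$. The rate is arbitrarily close to $n^{-1/2}$ in the normal–folded normal model, and it remains polynomial when the errors merely have bounded densities.

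## 1. Introduction

The stochastic frontier model of Aigner, Lovell and Schmidt (1977) splits the distance between output and the frontier into noise, $V$, and inefficiency, $U\ge0$. Its main product is a score for each producer: the conditional mean of $U$ (Jondrow et al., 1982) or of $e^{-U}$ (Battese and Coelli, 1988). A growing literature computes these scores when regressors are endogenous (Kutlu, 2010; Amsler, Prokhorov and Schmidt, 2016, 2017; see Centorrino and Parmeter, 2026, for a review).

Our starting point is Centorrino and Pérez-Urdiales (2023), henceforth CPU, who let inputs and environmental variables depend on both errors. They work with the scaling property, $U=U_0g(Z)$, and make three assumptions. Control functions capture all endogeneity. The two errors are independent given the controls. Their conditional laws are normal and folded normal.

It is known that the scaling property delivers the frontier parameters and mean inefficiency without distributional assumptions (Simar, Lovell and Vanden Eeckaut, 1994; Wang and Schmidt, 2002; Alvarez et al., 2006; Parmeter, Wang and Kumbhakar, 2017). Such assumptions are nonetheless regarded as the price of individual scores. In this paper, we show that the last two assumptions of CPU can be dropped, for individual scores as well, at almost no cost in the rate of convergence. We obtain three results.

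1. *Identification* (Theorem 2.1). With an unknown frontier and an unknown scaling function, possibly of the same variables, the joint law of inefficiency and observables is identified. The errors need only be conditionally uncorrelated, and inefficiency must be asymmetric. With a linear frontier and exponential scaling, neither condition is needed (Proposition 2.1).

2. *Stability* (Theorem 2.2 and Corollary 2.1). If two error laws with sub-Gaussian noise generate data at Hellinger distance $\mathcal H$, their Battese–Coelli scores differ by at most $\mathcal H^{1-o(1)}$ on average. The law of inefficiency and its dependence on the noise are unrestricted, apart from a bound on the observed density.

3. *Optimal estimation* (Theorems 3.1 and 3.2). Up to a factor $n^{o(1)}$, the scores can be estimated as fast as the density of the data, and no faster.

Existing relaxations of the parametric model keep either independence or a parametric form. Smith (2008) and Amsler et al. (2017) allow dependence through a parametric copula. Schwarz and Van Bellegem (2010) and Kneip, Simar and Van Keilegom (2015) leave inefficiency nonparametric but require independent normal noise, and the rates in the latter paper are logarithmic. Florens, Simar and Van Keilegom (2020) use independent symmetric noise and a Laguerre specification for inefficiency. Ben-Moshe and Genesove (2025) let inefficiency depend freely on inputs, and handle noise with panel data and a parametric law for inefficiency. Acerenza and Rosas (2026) bound the Battese–Coelli score in a neighborhood of a parametric benchmark. These last five papers do not rely on the scaling property, which is the source of our stronger conclusions.

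The closest work is on random coefficients. Under scaling, $V-g(Z)U_0$ has a random intercept and a random slope. For a known regressor, identification of the law of the coefficients is well understood (Beran, Feuerverger and Hall, 1996; Gaillac and Gautier, 2021), and our use of analytic continuation comes from this literature. When the regressor has bounded support, however, a density of finite smoothness can be estimated only at logarithmic rates (Gaillac and Gautier, 2022). Hoderlein and Mammen (2007) express the conditional mean of a marginal effect as a quantile derivative. Gaillac (2024) obtains a Tweedie-type formula for the conditional means of random coefficients, together with a rate-optimal estimator. Applied to our reduced form, these formulas give the predictor $E[U\mid\text{data}]$ of Jondrow et al., and we do not claim that observation as new.

The Battese–Coelli score involves conditional moments of every order, so estimating it through derivatives would cost ever more smoothness. We show that it can be recovered with essentially no loss of smoothness. To our knowledge, this stability result, the resulting minimax rates, and identification with an unknown frontier and scaling function under dependence are new.

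The argument rests on a rescaling. Take a producer whose inefficiency scale is divided by $\lambda$, and multiply its residual by $\lambda$. The result has the original inefficiency and the noise $\lambda V$. The data thus show the same inefficiency under a range of noise levels, and we extrapolate in $\lambda$, in the spirit of Cook and Stefanski (1994). The extrapolation is done separately at each Fourier frequency, over a distance that shrinks as the frequency grows. This is why no smoothness is lost. Related ideas appear in the stable extrapolation of analytic functions (Demanet and Townsend, 2019) and in the theory of visible singularities in limited-angle tomography (Quinto, 1993).

Section 2 presents the model and the results on identification and stability. Section 3 treats estimation of the scores, and Section 4 concludes. Proofs are in Appendix A.

## 2. Statistical Model

Log output is generated by
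$$
Y=m(X)+V-U,\qquad U=U_0\,g(Z),\qquad U_0\ge0,\quad g>0. \tag{1}
$$
The inputs $X$ and the environmental variables $Z$ may overlap or coincide. Let $\eta$ be a vector of control functions, such as the errors of identified first-stage regressions.

**Assumption 2.1.** $(X,Z)$ is independent of $(V,U_0)$ given $\eta$.

This is implied by the first assumption of CPU. It allows both errors to be correlated with all regressors.

### 2.1. Identification

In this subsection $m$, $g$ and the law of $(V,U_0,\eta)$ are all unknown. We call such a triple a structure.

**Assumption 2.2.** For almost every value of $\eta$, conditionally on $\eta$:

(i) $V$ and $U_0$ have finite variances and are uncorrelated;

(ii) the lower endpoint of the support of $U_0$ is zero.

**Assumption 2.3.** For almost every value of $\eta$, conditionally on $\eta$:

(i) the law of $g(Z)$ is not singular with respect to Lebesgue measure;

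(ii) for some odd $k\ge3$, $V$ and $U_0$ have finite moments of order $k$, and the $k$-th central moment of $U_0$ is not zero.

Assumption 2.3(ii) holds if $U_0$ is skewed and third moments exist. It also holds whenever all moments exist and $U_0$ is unbounded, because the odd central moments of $U_0$ are then eventually positive. This covers the half-normal, folded normal, truncated normal, exponential and gamma laws.

**Theorem 2.1.** *Let one structure satisfy Assumptions 2.1–2.3. Let a second structure, with frontier $\tilde m$ and scaling function $\tilde g$, satisfy Assumptions 2.1–2.2 and generate the same law of $(Y,X,Z,\eta)$.*

*(i) The two structures generate the same law of $(Y,X,Z,\eta,U)$. In particular, the conditional law of a producer's inefficiency given its data is identified.*

*(ii) Suppose also that the noise has mean zero in both structures, and that any function of $(X,Z)$ that is almost surely equal to a function of $\eta$ is almost surely constant. Then $\tilde m(X)=m(X)$ and $\tilde g(Z)/g(Z)$ is constant, almost surely.*

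The last condition in (ii) is the measurable separability of Florens et al. (2008).

Neither the covariance restriction nor asymmetry can simply be deleted. For $c>0$, replacing $(g,V)$ by $(g+c,V+cU_0)$ leaves $Y$ unchanged, so some restriction on the covariance is needed when $g$ is unrestricted. For asymmetry, let $(O_1,O_2,O_3)$ be uniform on the unit sphere and independent of $V$ and of the regressors. Take $U_0=1+O_1$ and $g>1$, and put $\tilde g=(g^2-1)^{1/2}$. Since $gO_1$ and $\tilde gO_1+O_2$ have the same conditional law, the structure with frontier $m-g+\tilde g$, scaling function $\tilde g$ and noise $V-O_2$ is observationally equivalent to the original one.

### 2.2. Estimation of the Frontier Parameters

We now turn to the specification that CPU use in their simulations and application. All intercepts are absorbed in $V$ and $\eta$.

**Assumption 2.4.** In (1), $m(X)=X'\beta$ and $g(Z)=\exp(Z'\delta)$. Moreover,
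$$
X=\Gamma_XW+\eta_X,\qquad Z=\Gamma_ZW+\eta_Z,
$$
where the instruments $W$ are independent of $(V,U_0,\eta_X,\eta_Z)$.

Define $\alpha=\Gamma_Z'\delta$, $R=W'\alpha$, $A=U_0\exp(\eta_Z'\delta)$ and $\varepsilon=Y-X'\beta$. Then
$$
\varepsilon=V-U,\qquad U=e^RA,\qquad A\ge0,\qquad R\ \text{is independent of}\ (V,A,\eta). \tag{2}
$$
Thus inefficiency has the scaling property with respect to an exogenous index.

From now on, $\eta\in\mathbb R^d$, $d\ge0$, denotes the coordinates of $(\eta_X,\eta_Z)$ on which the score is conditioned. We write $\xi=(\varepsilon,\eta,R)\in\mathbb R^D$, with $D=d+2$, and we let $Q$ be the law of $(V,A,\eta)$. Assumptions 2.2 and 2.3 are no longer imposed.

Consider an iid sample of size $n$. A first step replaces each $\xi_i$ by an estimate $\hat\xi_i$. It also gives an estimate $\hat\xi$ for a new producer, drawn independently of the sample. We say that the first step has *accuracy* $a_n$ if, with probability tending to one,
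$$
\max_{i\le n}|\hat\xi_i-\xi_i|\le a_n\qquad\text{and}\qquad P\big(|\hat\xi-\xi|>a_n\mid\text{sample}\big)\le a_n. \tag{3}
$$

**Proposition 2.1.** *Let Assumption 2.4 hold. Suppose that the support of $W$ has non-empty interior, $Ee^{t|W|}<\infty$ for all $t$, $\Gamma_X$ has full row rank, $\alpha\neq0$, $EA>0$, and $V$, $A$, $\eta_X$, $\eta_Z$ have finite variances.*

*(i) $\beta$, $\alpha$, $\Gamma_X$, $\Gamma_Z$ and $Q$ are identified.*

*(ii) Estimate $\Gamma_X$ and $\Gamma_Z$ by least squares with an intercept. Fit*
$$
E[Y\mid W]=c_0+W'\vartheta-\mu\exp(W'\alpha),\qquad \vartheta=\Gamma_X'\beta,\quad\mu=EA, \tag{4}
$$
*by nonlinear least squares in $(c_0,\vartheta,\mu,\alpha)$, over a compact set with the true value in its interior. The implied estimators of $\beta$, $\alpha$, $\Gamma_X$ and $\Gamma_Z$ are $\sqrt n$-consistent. If $|\eta_X|$ has an exponential moment, (3) holds with $a_n=n^{-1/2}(\log n)^3$.*

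Part (ii) is a routine extension of Simar et al. (1994). The remaining results use only (2) and (3), so they apply to any other specification and first step with these two properties.

### 2.3. Technical Efficiency

The Battese–Coelli score is
$$
TE(\xi)=E\big[e^{-U}\mid\xi\big].
$$
When $\eta$ contains all non-redundant controls, it equals $E[e^{-U}\mid Y,X,Z,W]$, the score studied by CPU.

Put $\varepsilon_r=V-e^rA$. Fix a compact interval $I$ of length $|I|>0$ and a constant $K\ge1$.

**Assumption 2.5.**

(i) For every $r\in I$, $(\varepsilon_r,\eta)$ has a density $f(\cdot,\cdot,r)\le K$.

(ii) $E\exp(V^2/K)\le K$ and $E\exp(|\eta|/K)\le K$.

**Assumption 2.6.** On $I$, the index $R$ has a density $p$ with $1/K\le p\le K$.

The function $f$ is the observed conditional density of $(\varepsilon,\eta)$ given $R$. Assumption 2.5 does not require $V$ to be symmetric, smooth or uncorrelated with $A$. The variable $A$ may have atoms and need not have any moments. The interval $I$ may be arbitrarily short.

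Let $b(\cdot,\cdot,r)$ be the density of the measure $B\mapsto E[\exp(-e^rA);(\varepsilon_r,\eta)\in B]$. Then $0\le b\le f$ and $TE=b/f$. Our task is to recover $b$ from $f$.

For a function $F(y,\eta,r)$, let $\|F\|$ be its norm in $L^2(\mathbb R^{d+1}\times I)$. Put
$$
\|F\|_w=\|wF\|,\qquad w(y)=e^{y/4}+e^{2y},\qquad F^*(z,\eta,r)=\int e^{zy}F(y,\eta,r)\,dy.
$$
Let $c=\min\{1/2,|I|/4\}$. Set $\varsigma(r)=1$ on the upper half of $I$ and $\varsigma(r)=-1$ on the lower half. For $t\in\mathbb R$ and $x\in[0,1]$, define
$$
\zeta=1+it,\qquad \omega=\varsigma(r)\,c\,\frac{\zeta}{|\zeta|},\qquad\lambda=1+\frac{\varsigma(r)\,c\,x}{|\zeta|}.
$$
These choices ensure that $\lambda\in[1/2,3/2]$ and $r-\log\lambda\in I$. Finally, let
$$
P_k(x,z)=\sum_{j<k}p_j(x)p_j(z),
$$
where the $p_j$ are the orthonormal Legendre polynomials on $[0,1]$. We define a linear operator $\mathcal L_k$ through the Fourier transform of $\mathcal L_kF$ in $y$:
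$$
(\mathcal L_kF)^*(it,\eta,r)=\int_0^1P_k(x,-1/\omega)\,F^*(\lambda\zeta,\eta,r-\log\lambda)\,dx. \tag{5}
$$
In words, we fit a polynomial in $x$ by least squares and evaluate it at $-1/\omega$. The operator does not depend on $Q$.

**Theorem 2.2.** *There is a constant $C$, depending only on $K$ and $|I|$, such that for every $k\ge4$:*

*(i) $\|\mathcal L_kF\|\le C^k\|F\|_w$ for every $F$;*

*(ii) $\|\mathcal L_kf-b\|\le C^kk^{-k/2}$ for every $Q$ that satisfies Assumption 2.5.*

Errors in $f$ are amplified only geometrically in $k$, while the approximation error falls faster than geometrically. Neither bound involves any derivative of $f$. Balancing the two gives the following result.

**Corollary 2.1.** *Let $Q$ and $\tilde Q$ satisfy Assumption 2.5, and let $R$ satisfy Assumption 2.6. Put*
$$
\mathcal H^2=\int_{\mathbb R^{d+1}\times I}\Big(\sqrt f-\sqrt{\tilde f}\Big)^2p.
$$
*There are constants $C$ and $\mathcal H_0>0$, depending only on $K$, $|I|$ and $d$, such that for $0<\mathcal H\le\mathcal H_0$,*
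$$
E_Q\Big[\big|TE(\xi)-\widetilde{TE}(\xi)\big|\,\mathbf 1\{R\in I\}\Big]\le\mathcal H\exp\left(\frac{C\log(1/\mathcal H)}{\log\log(1/\mathcal H)}\right).
$$

To interpret this, let $\tilde Q$ be the normal–folded normal law of CPU, or any other working model. If it fits the distribution of $\xi$, its scores are close to the true ones, whatever the true law of inefficiency and its dependence on the noise. The accuracy of efficiency scores is thereby reduced to goodness of fit, which concerns observables only.

Replacing $(V,A)$ by $(jV,jA)$ extends these results to $E[e^{-jU}\mid\xi]$, and hence to the conditional variance of efficiency.

The tail condition on $V$ cannot be replaced by a moment condition.

**Proposition 2.2.** *Let $d=0$ and let $R$ be supported on $I$. For every $q\ge1$ and $\tau>0$, there is a sequence of pairs $(Q,\tilde Q)$ along which $f$, $\tilde f$ and the $q$-th absolute moments of the noise stay bounded, $\mathcal H\to0$, and $E_Q|TE-\widetilde{TE}|/\mathcal H^{\tau}\to\infty$.*

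## 3. Estimation of Technical Efficiency

Let $H^s$ be the $L^2$ Sobolev space of order $s>0$ on $\mathbb R^{d+1}\times I$. We impose smoothness only on observable objects.

**Assumption 3.1.** $\|f\|_{H^s}\le K$, and the derivatives of $p$ up to order $\lceil s\rceil$ are bounded by $K$ on $I$.

Fix compact intervals $I_0\subset\operatorname{int}I_1$ and $I_1\subset\operatorname{int}I$, with $|I_0|>0$. Let $\kappa$ be a smooth kernel supported on $[-1,1]$, with integral one and vanishing moments of orders $1,\dots,\lceil s\rceil$. Write $\kappa_h$ for the corresponding product kernel with bandwidth $h$. Set
$$
k=\lceil3\log n/\log\log n\rceil,\qquad L_n=(\log n)^{2/3}.
$$
The estimator is computed in three steps.

1. Let $\hat\jmath$ and $\hat p$ be the kernel density estimators based on the $\hat\xi_i$ and the $\hat R_i$, respectively. For $r\in I_1$, put
$$
\bar f(y,\eta,r)=\frac{\hat\jmath(y,\eta,r)}{\max\{\hat p(r),1/\log n\}}\,\mathbf 1\{y\le L_n\}.
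$$

2. Put $\bar b=\mathcal L_k\bar f$, with the operator built on $I_1$. Extend $\bar f$ and $\bar b$ by zero, and let $\hat f=\kappa_h*\bar f$ and $\hat b=\kappa_h*\bar b$.

3. Let $\widehat{TE}$ be $\hat b(\hat\xi)/\hat f(\hat\xi)$ truncated to $[0,1]$. Set it to zero if $\hat f(\hat\xi)\le0$ or $\hat\varepsilon<-\log n$.

We measure its accuracy by the mean absolute error across producers,
$$
\mathcal R_n=E\Big[\big|\widehat{TE}-TE(\xi)\big|\,\mathbf 1\{R\in I_0\}\ \Big|\ \text{sample}\Big],
$$
where the expectation is over a new producer. Producers in the sample can be scored by splitting it in two and estimating on the other half.

**Theorem 3.1.** *Let (2), (3) and Assumptions 2.5, 2.6 and 3.1 hold. Let $h\to0$, with $nh^D\ge1$ and $a_n\le h$. Then, for a constant $C$,*
$$
\mathcal R_n=O_P\left(\exp\Big(\frac{C\log n}{\log\log n}\Big)\Big\{h^s+\frac1{\sqrt{nh^D}}+\frac{a_n}h\Big\}\right).
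$$
*The bound is uniform over any set of laws on which the assumptions hold with the same $K$ and (3) holds uniformly. In particular, if $a_n=n^{-1/2}(\log n)^3$ and $h=n^{-1/(2s+D)}$, then*
$$
\mathcal R_n=O_P\big(n^{-s/(2s+D)+o(1)}\big).
$$

This is the usual exponent for a regression on $D$ variables, although the dependent variable $e^{-U}$ is never observed. It cannot be improved.

**Theorem 3.2.** *Let $s\ge1/2$, let the law of $R$ satisfy Assumption 2.6, and let $K$ be large enough, depending on $s$, $d$ and $I$. Let $\mathcal Q$ be the set of laws $Q$ that satisfy Assumption 2.5 and $\|f\|_{H^s}\le K$. There is $c_*>0$ such that*
$$
\liminf_{n\to\infty}\ \inf_{\widehat{TE}}\ \sup_{Q\in\mathcal Q}\ P\left(\mathcal R_n\ge c_*\frac{n^{-s/(2s+D)}}{\log n}\right)\ge\frac14.
$$
*The infimum is over all estimators. The bound remains true if $\xi$ is observed without error and $\mathcal Q$ is restricted to laws with bounded $A$ and $E[V\mid A,\eta]=0$.*

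The next proposition gives the value of $s$ in leading cases.

**Proposition 3.1.** *In each of the following cases $f$ is bounded.*

*(i) Let $d=0$. If $A$ has a bounded density and a finite variance, and the conditional density of $V$ given $A$ is bounded, then $f\in H^{1/2}$.*

*(ii) Let $d=0$. If $A$ has moments of all orders and $V=V_1+V_2$, where $V_2$ is a non-degenerate normal variable independent of $(V_1,A)$, then $f\in H^s$ for every $s$.*

*(iii) In the normal–folded normal model of CPU, with non-singular covariance matrices and $\eta=(\eta_X,\eta_Z)$, $f\in H^s$ for every $s$.*

Suppose that the noise is sub-Gaussian, that $p$ is smooth, and that the first step is that of Proposition 2.1. In case (i), where the law of the errors has no smoothness at all, the scores are estimated at the rate $n^{-1/6+o(1)}$. The laws used to prove Theorem 3.2 belong to this case, so $1/6$ is the optimal exponent there. In cases (ii) and (iii), for every $\tau>0$, taking $s$ large gives the rate $n^{-1/2+\tau}$. Hence, when the model of CPU is correct, discarding its distributional and conditional independence assumptions costs less than any power of $n$.

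## 4. Conclusions

We have shown that the scaling property, control functions and continuous variation in the scale of inefficiency are enough to identify producer-level efficiency and to estimate it at the usual nonparametric rates. A parametric law and independence of the two errors are not required. When a parametric law is used, its fit to the data controls the error in its scores.

Our results have limits. They rely on the scaling property and on the noise being independent of the regressors given the controls. The rates require a first step that satisfies (3), and we have not constructed one for the fully nonparametric model of Theorem 2.1. We have determined the optimal exponent but not the factor $n^{o(1)}$. Finally, the analysis is asymptotic, and the constant in Theorem 2.2 grows as $I$ shrinks. Finite-sample performance and a data-driven choice of $h$ and $k$ remain to be studied.

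## References

Acerenza, S. and Rosas, F. (2026). Stochastic frontier meets breakdown frontier. arXiv:2604.26088.

Aigner, D., Lovell, C. A. K. and Schmidt, P. (1977). Formulation and estimation of stochastic frontier production function models. *Journal of Econometrics* 6, 21–37.

Alvarez, A., Amsler, C., Orea, L. and Schmidt, P. (2006). Interpreting and testing the scaling property in models where inefficiency depends on firm characteristics. *Journal of Productivity Analysis* 25, 201–212.

Amsler, C., Prokhorov, A. and Schmidt, P. (2016). Endogeneity in stochastic frontier models. *Journal of Econometrics* 190, 280–288.

Amsler, C., Prokhorov, A. and Schmidt, P. (2017). Endogenous environmental variables in stochastic frontier models. *Journal of Econometrics* 199, 131–140.

Battese, G. E. and Coelli, T. J. (1988). Prediction of firm-level technical efficiencies with a generalized frontier production function and panel data. *Journal of Econometrics* 38, 387–399.

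Ben-Moshe, D. and Genesove, D. (2025). Assignment at the frontier: identifying the frontier structural function and bounding mean deviations. arXiv:2504.19832.

Beran, R., Feuerverger, A. and Hall, P. (1996). On nonparametric estimation of intercept and slope distributions in random coefficient regression. *Annals of Statistics* 24, 2569–2592.

Centorrino, S. and Parmeter, C. F. (2026). Recent advances in causal analysis of the stochastic frontier model. arXiv:2604.19693.

Centorrino, S. and Pérez-Urdiales, M. (2023). Maximum likelihood estimation of stochastic frontier models with endogeneity. *Journal of Econometrics* 234, 82–105. arXiv:2004.12369.

Cook, J. R. and Stefanski, L. A. (1994). Simulation-extrapolation estimation in parametric measurement error models. *Journal of the American Statistical Association* 89, 1314–1328.

Demanet, L. and Townsend, A. (2019). Stable extrapolation of analytic functions. *Foundations of Computational Mathematics* 19, 297–331.

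Florens, J.-P., Heckman, J. J., Meghir, C. and Vytlacil, E. (2008). Identification of treatment effects using control functions in models with continuous, endogenous treatment and heterogeneous effects. *Econometrica* 76, 1191–1206.

Florens, J.-P., Simar, L. and Van Keilegom, I. (2020). Estimation of the boundary of a variable observed with symmetric error. *Journal of the American Statistical Association* 115, 425–441.

Gaillac, C. (2024). Predicting unobserved individual-level causal effects. Working paper, University of Oxford.

Gaillac, C. and Gautier, E. (2021). Nonparametric classes for identification in random coefficients models when regressors have limited variation. arXiv:2105.11720.

Gaillac, C. and Gautier, E. (2022). Adaptive estimation in the linear random coefficients model when regressors have limited variation. *Bernoulli* 28, 504–524.

Hoderlein, S. and Mammen, E. (2007). Identification of marginal effects in nonseparable models without monotonicity. *Econometrica* 75, 1513–1518.

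Jondrow, J., Lovell, C. A. K., Materov, I. S. and Schmidt, P. (1982). On the estimation of technical inefficiency in the stochastic frontier production function model. *Journal of Econometrics* 19, 233–238.

Kneip, A., Simar, L. and Van Keilegom, I. (2015). Frontier estimation in the presence of measurement error with unknown variance. *Journal of Econometrics* 184, 379–393.

Kutlu, L. (2010). Battese–Coelli estimator with endogenous regressors. *Economics Letters* 109, 79–81.

Newey, W. K. and McFadden, D. (1994). Large sample estimation and hypothesis testing. In *Handbook of Econometrics*, Vol. 4, 2111–2245.

Parmeter, C. F., Wang, H.-J. and Kumbhakar, S. C. (2017). Nonparametric estimation of the determinants of inefficiency. *Journal of Productivity Analysis* 47, 205–221.

Quinto, E. T. (1993). Singularities of the X-ray transform and limited data tomography in $\mathbb R^2$ and $\mathbb R^3$. *SIAM Journal on Mathematical Analysis* 24, 1215–1225.

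Rudin, W. (1987). *Real and Complex Analysis*, 3rd edition. McGraw-Hill.

Schwarz, M. and Van Bellegem, S. (2010). Consistent density deconvolution under partially known error distribution. *Statistics and Probability Letters* 80, 236–241.

Simar, L., Lovell, C. A. K. and Vanden Eeckaut, P. (1994). Stochastic frontiers incorporating exogenous influences on efficiency. Discussion Paper 9403, Université catholique de Louvain.

Smith, M. D. (2008). Stochastic frontier models with dependent error components. *Econometrics Journal* 11, 172–192.

Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer.

Wang, H.-J. and Schmidt, P. (2002). One-step and two-step estimation of the effects of exogenous variables on technical efficiency levels. *Journal of Productivity Analysis* 18, 129–144.

## Appendix A. Main Proofs

The constant $C$ may change from line to line. We use the following boundary uniqueness theorem (Rudin, 1987, Theorem 17.18, after a conformal map). A bounded holomorphic function on the upper half-plane that is continuous up to the real line, and vanishes on a subset of it of positive Lebesgue measure, is identically zero.

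### A.1. Proof of Theorem 2.1

We argue conditionally on a value of $\eta$ outside a null set. Let $\mu$ and $\sigma^2$ be the mean and variance of $U_0$. Assumption 2.3(ii) gives $\sigma>0$. Put
$$
U^\circ=(U_0-\mu)/\sigma,\qquad V^\circ=V-EV,\qquad G=\sigma g(Z)>0.
$$
Assumptions 2.1 and 2.2(i) give
$$
Y-E[Y\mid X,Z]=V^\circ-GU^\circ,\qquad\operatorname{Var}(Y\mid X,Z)=\operatorname{Var}V+G^2. \tag{A.1}
$$
Tildes refer to the second structure, where the same variance formula holds. Hence $\tilde G^2=G^2+c$ for a constant $c$. Since $G$ is not constant, $\tilde\sigma>0$ and $\tilde G>0$.

Let $\mathcal E$ be the set of $z>0$ such that $z^2+c>0$ and
$$
V^\circ-zU^\circ\ \overset{d}{=}\ \tilde V^\circ-\sqrt{z^2+c}\;\tilde U^\circ .
$$
This set is relatively closed, hence Borel. By (A.1), $G\in\mathcal E$ almost surely. By Assumption 2.3(i), $\mathcal E$ has positive Lebesgue measure.

*Step 1: $c=0$.* Let $k$ be as in Assumption 2.3(ii). Two distinct points of $\mathcal E$ give two linearly independent combinations of $\tilde V^\circ$ and $\tilde U^\circ$ with finite $k$-th moments. Both variables therefore have finite $k$-th moments.

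The polynomial $P(z)=E(V^\circ-zU^\circ)^k$ has odd degree $k$. Write $E(\tilde V^\circ-z\tilde U^\circ)^k=P_0(z^2)+zP_1(z^2)$ with polynomials $P_0$ and $P_1$. Then
$$
\big(P(z)-P_0(z^2+c)\big)^2=(z^2+c)\,P_1(z^2+c)^2
$$
on $\mathcal E$, and hence identically. Suppose $c\ne0$. The complex roots of $z^2+c$ are simple, so the right side is a square only if $P_1=0$. But then $P(z)=P_0(z^2+c)$ is even, a contradiction. Thus $c=0$ and $\tilde G=G$.

*Step 2: the laws agree.* Choose $M$ such that $U^\circ+M\ge0$ and $\tilde U^\circ+M\ge0$. For $t>0$, the function
$$
z\mapsto E\,e^{-itV^\circ+itz(U^\circ+M)}-E\,e^{-it\tilde V^\circ+itz(\tilde U^\circ+M)}
$$
is bounded and holomorphic on the upper half-plane and continuous up to the real line. It vanishes on $\mathcal E$, so it vanishes identically. The characteristic functions of $(V^\circ,U^\circ)$ and $(\tilde V^\circ,\tilde U^\circ)$ thus agree at $(-t,u)$ for all $t>0$ and $u\in\mathbb R$. By conjugation and continuity they agree everywhere.

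*Step 3: conclusion.* By Assumption 2.2(ii), the lower endpoint of the support of $U^\circ$ is $-\mu/\sigma$. Hence $\mu/\sigma=\tilde\mu/\tilde\sigma$. Since $U=G(U^\circ+\mu/\sigma)$, part (i) follows from (A.1).

Restoring $\eta$ in the notation, both
$$
m(X)+E[V\mid\eta]=E[Y\mid X,Z,\eta]+G\,\mu(\eta)/\sigma(\eta)\qquad\text{and}\qquad G=\sigma(\eta)g(Z)
$$
are the same in the two structures. So $m-\tilde m$ and $\tilde g/g$ are almost surely functions of $\eta$, hence constant. The first constant is zero because $EV=E\tilde V=0$. ∎

### A.2. Proof of Proposition 2.1

The first-stage regressions identify $\Gamma_X$ and $\Gamma_Z$, and (4) follows from (2). On an open set, functions of the form (polynomial) $\times$ (exponential) with distinct exponents are linearly independent. Since $\mu>0$ and $\alpha\neq0$, (4) identifies $(c_0,\vartheta,\mu,\alpha)$. Then $\beta=(\Gamma_X\Gamma_X')^{-1}\Gamma_X\vartheta$.

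The law of $(\varepsilon_r,\eta)$ is weakly continuous in $r$. It is therefore identified for all $r$ in the support of $R$, which contains an interval. For $t>0$ and $u\in\mathbb R^d$, the function
$$
z\mapsto E\exp(-itV+itzA+iu'\eta)
$$
is bounded and holomorphic on the upper half-plane, and it is identified at $z=e^r$ for these $r$. As in Step 2 above, this identifies $Q$.

The gradient of the regression function in (4) has components $1$, $W$, $-e^{W'\alpha}$ and $-\mu We^{W'\alpha}$. They are linearly independent by the same argument. The moment assumptions provide integrable envelopes for the least squares criterion and its first two derivatives, and a finite variance for its score. Consistency and asymptotic normality follow from Theorems 2.1 and 3.1 of Newey and McFadden (1994).

Consequently, with probability tending to one, $|\hat\xi-\xi|\le n^{-1/2}(\log n)(|X|+|W|)$ for every producer. Since $P(|X|+|W|>(\log n)^2)=o(1/n)$, (3) follows. ∎

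### A.3. Proof of Theorem 2.2

Laplace's integral formula bounds the classical Legendre polynomial of degree $j$ by $(2|u|+1)^j$ at every complex $u$. Since $|1/\omega|=1/c$, we have $|p_j(-1/\omega)|\le\sqrt{2j+1}\,(4/c+3)^j$. Therefore
$$
\Big(\int_0^1|P_k(x,-1/\omega)|^2dx\Big)^{1/2}\le k(4/c+3)^k\le C_0^k,\qquad C_0=2(4/c+3). \tag{A.2}
$$

*Part (i).* Let $\|F\|_w<\infty$. For almost every $(\eta,r)$, $F^*$ is then holomorphic on the strip $1/4<\operatorname{Re}z<2$. By Plancherel's theorem, (A.2) and the Cauchy–Schwarz inequality,
$$
2\pi\|\mathcal L_kF\|^2\le C_0^{2k}\int_0^1\!\!\int_{\mathbb R}\!\int_{\mathbb R^d}\!\int_I|F^*(\lambda+i\lambda t,\eta,r-\log\lambda)|^2\,dr\,d\eta\,dt\,dx.
$$
On each half of $I$, $\lambda$ does not depend on $r$, so we may replace $r-\log\lambda$ by a new variable ranging over a subset of $I$. For fixed $x$ and $\varsigma$, the map $t\mapsto u=\lambda t$ has derivative
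$$
1+\varsigma cx(1+t^2)^{-3/2}\ge1/2.
$$
The multiple integral is therefore at most
$$
4\int_I\int_{\mathbb R^d}\int_{\mathbb R}\ \sup_{1/2\le\lambda\le3/2}|F^*(\lambda+iu,\eta,r)|^2\,du\,d\eta\,dr.
$$
On an interval of length one, $\sup|\phi|^2\le2\int(|\phi|^2+|\phi'|^2)$. Applying this in $\lambda$, and then Plancherel's theorem in $u$, bounds the last display by
$$
16\pi\int_{1/2}^{3/2}\int_{\mathbb R^{d+1}\times I}(1+y^2)e^{2\lambda y}F^2\,d\lambda\le C\|F\|_w^2.
$$

*Part (ii).* Since $\varepsilon_r\le V$, $f\le K$ and $w$ is increasing, $\|f\|_w^2\le K|I|\,Ew(V)^2<\infty$. The key identities are
$$
\lambda\zeta\,\varepsilon_{r-\log\lambda}=\zeta(\lambda V-e^rA)=\zeta\varepsilon_r+x\omega V,\qquad it\varepsilon_r-e^rA=\zeta\varepsilon_r-V. \tag{A.3}
$$
For $j\ge0$, define
$$
F_j(y,\eta,r)=e^y\,E[V^j\mid\varepsilon_r=y,\eta]\,f(y,\eta,r).
$$
As a function of $\eta$, $F_j^*(it,\eta,r)$ is the density of the measure $B\mapsto E[V^je^{\zeta\varepsilon_r};\eta\in B]$. Expand $e^{x\omega V}$ and $e^{-V}$ in power series. The terms are dominated in sum by $e^{2|V|}$, so (A.3) gives, almost everywhere,
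$$
f^*(\lambda\zeta,\eta,r-\log\lambda)=\sum_{j\ge0}\frac{(x\omega)^j}{j!}F_j^*(it,\eta,r),\qquad b^*(it,\eta,r)=\sum_{j\ge0}\frac{(-1)^j}{j!}F_j^*(it,\eta,r).
$$
The kernel $P_k$ reproduces polynomials of degree less than $k$. Thus $\omega^j\int_0^1P_k(x,-1/\omega)x^jdx=(-1)^j$ for $j<k$, and
$$
(\mathcal L_kf-b)^*(it,\eta,r)=\sum_{j\ge k}\frac{F_j^*(it,\eta,r)}{j!}\Big[\omega^j\int_0^1P_k(x,-1/\omega)x^jdx-(-1)^j\Big].
$$
By (A.2), the bracket has modulus at most $2C_0^k$ for all $t$ and $r$. Plancherel's theorem yields
$$
\|\mathcal L_kf-b\|\le2C_0^k\sum_{j\ge k}\|F_j\|/j!.
$$
By Jensen's inequality, $f\le K$ and $\varepsilon_r\le V$, for every $M\ge2$,
$$
\|F_j\|^2\le K|I|\,E\big[V^{2j}e^{2V}\big]\le K|I|\,(j!)^2M^{-2j}\,Ee^{2(M+1)|V|}.
$$
Since $2(M+1)|V|\le V^2/K+K(M+1)^2$, the last expectation is at most $Ke^{K(M+1)^2}$. Hence
$$
\|\mathcal L_kf-b\|\le4K|I|^{1/2}\,(C_0/M)^k\,e^{K(M+1)^2/2}.
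$$
Taking $M=\sqrt k$ completes the proof. ∎

### A.4. Proof of Corollary 2.1

We record three facts, which are also used in A.6.

First, for $L\ge0$ we have $\|F\|_w\le2e^{2L}\|F\|+\|F\mathbf 1\{y>L\}\|_w$, and
$$
\|f\mathbf 1\{y>L\}\|_w^2\le K|I|\,E[w(V)^2;V>L]\le Ce^{-L^2/(2K)}. \tag{A.4}
$$

Second, since $|\varepsilon|\le|V|+U$, conditionally on any value of $R$,
$$
E[e^{-U};|\varepsilon|>L]\le e^{-L}Ee^{|V|},\qquad P(\varepsilon>L)\le e^{-L}Ee^{|V|},\qquad P(|\eta|>KL)\le Ke^{-L}. \tag{A.5}
$$

Third, let $0\le b\le f$ with $f>0$, and let $b_1,f_1$ be real numbers. Let $T_1$ be $b_1/f_1$ truncated to $[0,1]$ if $f_1>0$, and any number in $[0,1]$ otherwise. Then
$$
f\,|T_1-b/f|\le|b_1-b|+|f_1-f|. \tag{A.6}
$$
Indeed, if $f_1\le0$, the left side is at most $f\le f-f_1$. If $f_1>0$ and $0\le b_1\le f_1$, use $fT_1-b=(f-f_1)T_1+(b_1-b)$. If $b_1>f_1>0$, the left side is $f-b\le(f-f_1)+(b_1-b)$. If $b_1<0<f_1$, it is $b\le b-b_1$.

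Now put $\ell=\log(1/\mathcal H)$. Since $f,\tilde f\le K$ and $p\ge1/K$, we have $\|f-\tilde f\|\le2K\mathcal H$. Also $\int|f-\tilde f|p\le2\mathcal H$. Taking $L=2\sqrt{K\ell}$ in (A.4) gives $\|f-\tilde f\|_w\le\mathcal He^{C\sqrt\ell}$.

Let $k=\lceil3\ell/\log\ell\rceil$, so that $k^{-k/2}\le\mathcal H$ for small $\mathcal H$. By Theorem 2.2,
$$
\|b-\tilde b\|\le C^k\|f-\tilde f\|_w+2C^kk^{-k/2}\le\mathcal He^{C\ell/\log\ell}.
$$
On the set $\{|y|\le\ell,\ |\eta|\le K\ell\}$, the Cauchy–Schwarz inequality gives $\int|b-\tilde b|p\le C\ell^{(d+1)/2}\|b-\tilde b\|$. Outside this set, (A.5) gives $\int(b+\tilde b)p\le C\mathcal H$. By (A.6), the mean absolute difference of the scores is at most $\int(|b-\tilde b|+|f-\tilde f|)p$, and the result follows. ∎

### A.5. Proof of Proposition 2.2

Fix an integer $k>2q/\tau$ and let $\sigma\to\infty$. Let $N$ be standard normal. With probability $1-\sigma^{-q}$, set $(V,A)=(N,0)$. Otherwise set $(V,A)=(\sigma N,J)$, with $J$ independent of $N$. Under $Q$, $J$ is binomial$(k,1/2)$ conditioned to be even. Under $\tilde Q$, it is conditioned to be odd. The densities $f,\tilde f$ and $E|V|^q$ are bounded.

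The two laws of $J$ differ by $2^{1-k}\sum_j(-1)^j\binom kj\delta_j$. Hence $f-\tilde f$ is $2^{1-k}\sigma^{-q}$ times a $k$-th difference, with step $e^r$, of the $N(0,\sigma^2)$ density. It follows that
$$
\mathcal H^2\le\int|f-\tilde f|p\le C\sigma^{-q-k}.
$$
The two mean efficiencies differ by $2^{1-k}\sigma^{-q}E(1-\exp(-e^R))^k$. So, for some $c_1>0$,
$$
E_Q|TE-\widetilde{TE}|\ge c_1\sigma^{-q}-C\sigma^{-q-k}.
$$
Since $\mathcal H^\tau\le C\sigma^{-\tau k/2}$ and $\tau k/2>q$, the ratio diverges. ∎

### A.6. Proof of Theorem 3.1

Write
$$
\rho_n=h^s+(nh^D)^{-1/2}+a_n/h,\qquad\Lambda_n=\exp(C\log n/\log\log n).
$$
Then $\rho_n\ge\max\{n^{-1/2},a_n\}$ for large $n$. Norms are over $\mathbb R^{d+1}\times I_1$, and we work on the event (3). Let $\mathbb B_h$ be $h^{-D}$ times the indicator of $[-2h,2h]^D$. For $|\Delta|\le a_n\le h$,
$$
|\kappa_h(\cdot+\Delta)-\kappa_h|\le C(a_n/h)\,\mathbb B_h. \tag{A.7}
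$$

*Step 1: the density.* The joint density $j=fp$ of $\xi$ has bounded $H^s$ norm. Let $j_n$ be the kernel estimator based on the true $\xi_i$. The usual bias and variance bounds give
$$
E\|j_n-j\|^2\le C\big(h^{2s}+(nh^D)^{-1}\big).
$$
By (A.7), $|\hat\jmath-j_n|\le C(a_n/h)S_n$, where $S_n=n^{-1}\sum_i\mathbb B_h(\cdot-\xi_i)$. Moreover, $E\|S_n\|^2\le C(1+(nh^D)^{-1})\le C$. Hence $\|\hat\jmath-j\|=O_P(\rho_n)$. In the same way, $\|\hat p-p\|_{L^2(I_1)}=O_P(\rho_n)$.

Put $\check p=\max\{\hat p,1/\log n\}$. For large $n$, $|\check p-p|\le|\hat p-p|$. We have
$$
\frac{\hat\jmath}{\check p}-f=\frac{\hat\jmath-j+f(p-\check p)}{\check p},
$$
and $\int f^2\,dy\,d\eta\le K$ for every $r$. Therefore $\|\hat\jmath/\check p-f\|=O_P(\rho_n\log n)$. Using (A.4) with $L=L_n$,
$$
\|\bar f-f\|+\|\bar f-f\|_w=O_P(\Lambda_n\rho_n).
$$

*Step 2: inversion.* For large $n$, $C^k\le\Lambda_n$ and $k^{-k/2}\le1/n$. Theorem 2.2 gives
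$$
\|\bar b-b\|\le C^k\|\bar f-f\|_w+C^kk^{-k/2}=O_P(\Lambda_n\rho_n).
$$

*Step 3: the smoothing bias of $b$.* We have not assumed that $b$ is smooth, so we transfer the smoothness of $f$ to it. Let $\Delta=(\Delta_y,\Delta_\eta,\Delta_r)\in[-h,h]^D$. The translates $f(\cdot-\Delta)$ and $b(\cdot-\Delta)$ are the functions $f$ and $b$ generated by the law of
$$
(V+\Delta_y,\ e^{-\Delta_r}A,\ \eta+\Delta_\eta).
$$
For small $h$, this law satisfies Assumption 2.5 on $I_1$ with $3K$ in place of $K$. Apply Theorem 2.2(ii) to it and integrate against $\kappa_h(\Delta)$. This gives
$$
\|\mathcal L_k(\kappa_h*f)-\kappa_h*b\|\le C^kk^{-k/2}.
$$
Since $\|\kappa_h*f-f\|\le Ch^s$, (A.4) gives $\|\kappa_h*f-f\|_w\le\Lambda_n(h^s+1/n)$. Therefore
$$
\|\kappa_h*b-b\|\le C^k\|\kappa_h*f-f\|_w+2C^kk^{-k/2}\le\Lambda_n\rho_n.
$$

*Step 4: evaluation at estimated arguments.* For $\xi\in\mathbb R^{d+1}\times I_0$ and small $h$, (A.7) gives
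$$
\sup_{|\Delta|\le a_n}|\hat b(\xi+\Delta)-b(\xi)|\le C\frac{a_n}h\,(\mathbb B_h*|\bar b|)(\xi)+|\kappa_h*(\bar b-b)|(\xi)+|\kappa_h*b-b|(\xi).
$$
We have $(a_n/h)\|\bar b\|\le(a_n/h)\|b\|+\|\bar b-b\|$ and $\|b\|^2\le K|I|$. By Young's inequality and Steps 2 and 3, the right side has norm $O_P(\Lambda_n\rho_n)$ in $L^2(\mathbb R^{d+1}\times I_0)$. The same holds with $(\hat f,f)$ in place of $(\hat b,b)$.

*Step 5: the loss.* The event $|\hat\xi-\xi|>a_n$ contributes at most $a_n$ to $\mathcal R_n$. By (A.5), the events $\varepsilon>\log n$ and $|\eta|>K\log n$ contribute $O(1/n)$.

Suppose $|\hat\xi-\xi|\le a_n\le1$. The rule $\hat\varepsilon<-\log n$ always applies when $\varepsilon<-1-\log n$, and it applies only when $\varepsilon<1-\log n$. When it applies, the error is $TE(\xi)$, which contributes $O(1/n)$ by (A.5).

The remaining producers lie in $\{|y|\le1+\log n,\ |\eta|\le K\log n,\ r\in I_0\}$. By (A.6), their contribution is at most
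$$
K\int\sup_{|\Delta|\le a_n}\Big(|\hat b(\xi+\Delta)-b(\xi)|+|\hat f(\xi+\Delta)-f(\xi)|\Big)\,d\xi
$$
over that set. Its volume is $O((\log n)^{d+1})$, so the Cauchy–Schwarz inequality and Step 4 give $\mathcal R_n=O_P(\Lambda_n\rho_n)$. All constants depend on the law only through $K$.

For the last claim, $D\ge2$ implies $n^{-1/2}/h\le(nh^D)^{-1/2}$. The logarithmic factor in $a_n$ is absorbed in $\Lambda_n$. ∎

### A.7. Proof of Theorem 3.2

We use Assouad's method (Tsybakov, 2009, Chapter 2), with perturbations that are constant along lines in the $(V,A)$ plane. Any observables other than $\xi$ are given the same conditional law given $\xi$ under all hypotheses. They carry no information, and we suppress them.

*Step 1: construction.* Under the base density $q_0$, let $V$, $A$ and $\eta$ be independent, with $V$ and $\eta$ standard normal. Let $A$ have a smooth density that is supported on $[0,2]$ and positive on $(0,2)$. Then $f_0$ is continuous, positive and bounded, and it belongs to every $H^s$.

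There is $c_0>0$ such that $TE_0\le1-3c_0$ for $|y|\le2$ and $r\in I$. Choose $\bar a\le1$ such that $\exp(-e^r\bar a)\ge1-c_0$ on $I$. Let $\chi$ be a smooth probability density supported on $[\bar a/2,\bar a]$. Let $\psi$ be smooth and compactly supported, with $\psi=1$ on $[-1/4,1/4]$ and $\int\psi=\int x\psi(x)\,dx=0$.

Put
$$
T=\lceil n^{1/(2s+D)}\rceil,\qquad\gamma=T^{-s}/\log T.
$$
Consider indices $\iota=(j,l,\nu)$, with $l\in\{1,\dots,T\}$, $\nu\in\{1,\dots,T\}^d$, and $j$ an integer such that $|Te^r-j|\le1/8$ implies $r\in I_0$. Their number is of order $T^D$. For signs $\theta_\iota=\pm1$, define
$$
q_\iota(v,a,\eta)=\gamma\,\psi(Tv-ja-l)\,\chi(a)\prod_{i=1}^d\psi(T\eta_i-\nu_i),\qquad q_\theta=q_0+\sum_\iota\theta_\iota q_\iota.
$$
The contribution of $q_\iota$ to $f$ is
$$
f_\iota(y,\eta,r)=\gamma\,\Psi(Ty-l,Te^r-j)\prod_{i=1}^d\psi(T\eta_i-\nu_i),\qquad\Psi(x,u)=\int\psi(x+ua)\chi(a)\,da.
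$$
The Fourier transform of $\psi$ satisfies $|\hat\psi(t)|\le C|t|$. Hence
$$
\int\Psi(x,u)^2dx=\frac1{2\pi}\int|\hat\psi(t)|^2|\hat\chi(tu)|^2dt\le C(1+|u|)^{-3}. \tag{A.8}
$$
Every partial derivative of $\Psi$ has the same form and satisfies the same bound. Thus $\|f_\iota\|_{H^k}^2\le C\gamma^2T^{2k-D}$ for integers $k\ge0$. By interpolation, $\|f_\iota\|_{H^s}^2\le C\gamma^2T^{2s-D}$.

*Step 2: most sign vectors are admissible.* Draw $\theta$ uniformly. Since $H^s$ is a Hilbert space,
$$
E\Big\|\sum_\iota\theta_\iota f_\iota\Big\|_{H^s}^2=\sum_\iota\|f_\iota\|_{H^s}^2\le\frac C{(\log T)^2}.
$$
At any point, at most $CT$ of the $q_\iota$ are non-zero. Also $\gamma^2T\le(\log T)^{-2}$, because $s\ge1/2$. By Hoeffding's inequality, at each point $|\sum\theta_\iota q_\iota|$ exceeds $(\log T)^{-1/4}$ with probability at most $2\exp(-(\log T)^{3/2}/C)$.

The sum has gradient bounded by $CT^2$. It vanishes outside a fixed compact set, on which $q_0$ is bounded below. Take a union bound over a grid of mesh $T^{-3}$. It shows that, with probability tending to one,
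$$
|q_\theta-q_0|\le C(\log T)^{-1/4}q_0\qquad\text{and}\qquad\|f_\theta-f_0\|_{H^s}\le1.
$$
Call such $\theta$ admissible. For admissible $\theta$ and large $K$, $q_\theta$ is a density in $\mathcal Q$. It has $A\le2$ and $E[V\mid A,\eta]=0$. Moreover, $f_\theta=(1+o(1))f_0$ and $TE_\theta=(1+o(1))TE_0$ uniformly.

*Step 3: neighbors cannot be distinguished.* Let $\theta$ and $\theta'$ be admissible and differ only at $\iota$. For any $r\in\mathbb R$, a point of the support of $f_\iota(\cdot,\cdot,r)$ has $y=v_0-e^ra_0$, with $v_0$ and $\eta$ bounded and $a_0\in[\bar a/2,\bar a]$. Restricting the integral that defines $f_0$ to $|a-a_0|\le\bar a/(4+4e^r)$ shows that $f_0\ge1/(C(1+e^r))$ there.

By (A.8), the squared Hellinger distance between the two laws of $\xi$ is at most
$$
C\,E\int\frac{f_\iota(y,\eta,R)^2}{f_0(y,\eta,R)}\,dy\,d\eta\le C\gamma^2T^{-d-1}\,E\Big[(1+e^R)(1+|Te^R-j|)^{-3}\Big].
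$$
The event $R\in I$ contributes $O(1/T)$ to the last expectation, since $p\le K$. Off this event, $|e^R-j/T|\ge(1+e^R)/C$, and the contribution is $O(T^{-3})$. The squared distance is therefore at most $C\gamma^2T^{-D}=o(1/n)$. Hence the total variation distance between the two laws of the sample tends to zero, uniformly over such pairs.

*Step 4: neighbors have different scores.* Let $\mathcal C_\iota$ be the set on which $|Ty-l|$, $|Te^r-j|$ and all $|T\eta_i-\nu_i|$ are at most $1/8$. These cells are disjoint, lie in a fixed compact set, and have volume of order $T^{-D}$.

On $\mathcal C_\iota$ we have $f_\iota=\gamma$. The contribution of $q_\iota$ to $b$ there is
$$
b_\iota=\gamma\int\chi(a)\exp(-e^ra)\,da\ge(1-c_0)\gamma.
$$
Since $TE_{\theta'}\le1-2c_0$ on $\mathcal C_\iota$ for large $n$,
$$
f_\theta\,|TE_\theta-TE_{\theta'}|=2\,|b_\iota-TE_{\theta'}f_\iota|\ge2c_0\gamma.
$$
Thus $\int_{\mathcal C_\iota}|TE_\theta-TE_{\theta'}|f_0p\ge2c_1\gamma T^{-D}$ for some $c_1>0$.

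*Step 5: conclusion.* For an arbitrary estimator, let $N_\iota(\theta)$ be the indicator of the event
$$
\int_{\mathcal C_\iota}|\widehat{TE}-TE_\theta|f_0p\ge c_1\gamma T^{-D}.
$$
By Step 4, $N_\iota(\theta)+N_\iota(\theta')\ge1$ for every sample. By Step 3,
$$
E_\theta N_\iota(\theta)+E_{\theta'}N_\iota(\theta')\ge1-o(1).
$$
By Step 2, for each $\iota$, both $\theta$ and its neighbor are admissible for a fraction $1-o(1)$ of all $\theta$. Let $\bar N(\theta)$ be the average of $N_\iota(\theta)$ over $\iota$. Averaging over $\theta$ and $\iota$, we find an admissible $\theta$ with $E_\theta\bar N(\theta)\ge1/2-o(1)$.

Since $\bar N\le1$, it follows that $P_\theta(\bar N(\theta)\ge1/4)\ge1/3-o(1)$. On this event, summing over the disjoint cells and using $f_\theta\ge f_0/2$ gives $\mathcal R_n\ge\gamma/C$. Finally, $\gamma$ is of order $n^{-s/(2s+D)}/\log n$. ∎

### A.8. Proof of Proposition 3.1

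*Part (i).* The bound on the conditional density of $V$ also bounds $f$. The joint density $q$ of $(V,A)$ is bounded and $EA^2<\infty$, so $\iint(1+a^2)q^2<\infty$. Let $\hat q$ be the Fourier transform of $q$. By Plancherel's theorem,
$$
M(t)=\int\big(|\hat q(t,u)|^2+|\partial_u\hat q(t,u)|^2\big)\,du
$$
is integrable.

Let $\chi$ be a smooth compactly supported function equal to one on $I$. The Fourier transform of $\chi(r)f(y,r)$ in $y$ is $\phi_t(r)=\chi(r)\hat q(t,-te^r)$. The substitution $u=-te^r$ gives
$$
\|\phi_t\|_{L^2}^2\le C\min\{1,M(t)/|t|\},\qquad\|\phi_t'\|_{L^2}^2\le C\min\{1,M(t)/|t|\}+C|t|M(t).
$$
Using $\|\phi_t\|_{H^{1/2}}^2\le\|\phi_t\|_{L^2}\|\phi_t\|_{H^1}$, we obtain
$$
(1+|t|)\|\phi_t\|_{L^2}^2+\|\phi_t\|_{H^{1/2}}^2\le C\big(M(t)+\mathbf 1\{|t|\le1\}\big).
$$
The right side is integrable in $t$, so $\chi f\in H^{1/2}(\mathbb R^2)$.

*Part (ii).* We have $f(y,r)=E\,\varphi(y-V_1+e^rA)$, where $\varphi$ is the density of $V_2$. In particular, $f$ is bounded. By Minkowski's inequality, each derivative of $f$ of order $k$ has $L^2(dy)$ norm at most $CE(1+A)^k$, uniformly over $r\in I$.

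*Part (iii).* In the model of CPU,
$$
f(y,\eta,r)=f_\eta(\eta)\int_0^\infty\varphi\big(y+e^{r+\eta_Z'\delta}u-c_V'\eta\big)\big\{\varphi_U(u-c_U'\eta)+\varphi_U(u+c_U'\eta)\big\}\,du,
$$
where $f_\eta$, $\varphi$ and $\varphi_U$ are non-degenerate normal densities and $c_V,c_U$ are constant vectors. Hence $f$ is bounded. Differentiation in $(y,\eta,r)$ multiplies the integrand by polynomials in $u$, $\eta$, $e^{r+\eta_Z'\delta}$ and the argument of $\varphi$. By Minkowski's inequality in $u$, every derivative has $L^2(dy)$ norm at most $Ce^{C|\eta|}f_\eta(\eta)$, uniformly over $r\in I$. This bound is square-integrable in $\eta$. ∎
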